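\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\square$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\id}{{\rm id}}
\newcommand{\jac}{{\rm jac}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\pri}{\smallsetminus}

\begin{document}

\begin{center}
{\LARGE\bf Closed overgroups of the affine group\\ in arbitrary characteristic}
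\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}

\begin{abstract}
Over any infinite field, we prove that a closed group of polynomial automorphisms containing the affine group lies between two explicit groups, determined by a unique space of polynomials, its level. We find all the levels. In characteristic zero there are two, and this is a theorem of Edo. In positive characteristic they are the spaces stable under substitution and the kernels of the powers of the Cartier operator. We deduce a necessary and sufficient condition for such a group to contain the tame group. We also prove that, in positive characteristic, the level does not determine the group.
\end{abstract}

\section{Introduction}

We fix an infinite field $\K$ of characteristic $p\ge0$ and an integer $n\ge2$. We write $\x=(x_1,\ldots,x_n)$ and $\y=(x_2,\ldots,x_n)$. For an integer $q$, we set $\K[\x^q]=\K[x_1^q,\ldots,x_n^q]$, and likewise for $\y$.

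Let $\cG={\rm GA}_n(\K)$ be the group of polynomial automorphisms $\phi=(f_1,\ldots,f_n)$ of $\mathbb{A}^n_\K$, with the law $\phi\psi=\phi\circ\psi$. The Jacobian matrix of $\phi$ is $J\phi$ and its determinant is $\jac(\phi)\in\K^*$. For $f\in\K[\y]$ we set $e_f=(x_1+f,\y)$. The \textit{affine subgroup} $\cA$ consists of the automorphisms of degree one. Together with the $e_f$, it generates the \textit{tame subgroup} $\cT$.

A subset $Z\subset\cG$ is \textit{closed} if, for each $d$, its intersection with the set $\cG_{\le d}$ of automorphisms of degree at most $d$ is defined in $\cG_{\le d}$ by polynomial equations in the coefficients. Inversion is continuous, because $\deg\phi^{-1}\le(\deg\phi)^{n-1}$ (see~\cite{vdE}) and the coefficients of $\phi^{-1}$ are polynomials in those of $\phi$ and in $\jac(\phi)^{-1}$.

\medskip
Our subject is the following question, raised by Edo in~\cite{E}.

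\begin{question}
How can one classify the closed subgroups $\cH$ with $\cA\subset\cH\subset\cG$?
\end{question}

Edo proved that if $\K$ is algebraically closed and $p=0$, then $\cH=\cA$ or $\cT\subset\cH$. He left the case $p>0$ open. We attach to $\cH$ its \textit{level}
$$L(\cH)=\{f\in\K[\y]\,;\,e_f\in\cH\}.$$
For a subspace $V\subset\K[\y]$, let $\cT_V$ be the group generated by $\cA$ and the $e_f$ with $f\in V$. We define a second group $\cG_V$ for two kinds of spaces.

\medskip
\noindent(S) A \textit{substitution space} is a subspace $V\subset\K[\y]$ containing $1,x_2,\ldots,x_n$ such that $f(g_2,\ldots,g_n)\in V$ for all $f,g_2,\ldots,g_n\in V$. The group $\cG$ acts on $\K[\y]^n$ by composition, and we set
$$\cG_V=\{\phi\in\cG\,;\,\phi(V^n)=V^n\}.$$
These spaces are spanned by monomials, and Lemma~\ref{lem:sub} describes them by a condition on binomial coefficients. For $p>0$, one example is the span of $1$ and the $x_i^{p^j}$ ($i\ge2$), with $j$ in a submonoid of $\N$. Another is $\K[\y^{p^a}]+\sum_{i\ge2}x_i\K[\y^{p^b}]$ with $a\le b$.

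\medskip
\noindent(C) Let $p>0$ and $r\ge1$, with $(n,p,r)\ne(2,2,1)$. The \textit{Cartier space} $V_r$ is spanned by the monomials $x_2^{a_2}\cdots x_n^{a_n}$ such that $a_i\not\equiv-1\pmod{p^r}$ for at least one $i$. Let $B_r$ be the $\K$-span of the differential forms
$$\gamma_Q(g)=(g_2\cdots g_n)^{Q-1}\,dg_2\wedge\cdots\wedge dg_n,\qquad g_i\in\K[\x],\quad Q\in\{1,p,\ldots,p^{r-1}\}.$$
With $d\y=dx_2\wedge\cdots\wedge dx_n$ and $\lambda=x_1\,d\y$, we set
$$\cG_{V_r}=\{\phi\in\cG\,;\,\phi^*\lambda-\jac(\phi)\lambda\in B_r\}.$$

Here is the main result.

\begin{theorem}[$n\ge2$, $p\ge0$]\label{thm:main}
The levels of the closed subgroups of $\cG$ containing $\cA$ are exactly the substitution spaces and the Cartier spaces. For each such space $V$, the set $\cG_V$ is a closed subgroup of level $V$, and a closed subgroup $\cH\supset\cA$ has level $V$ if and only if
$$\cT_V\subset\cH\subset\cG_V.$$
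\end{theorem}

A few spaces are of both kinds, and the theorem shows that the two definitions of $\cG_V$ then agree. For $p=0$ the only levels are the space of polynomials of degree $\le1$, for which $\cG_V=\cA$, and $\K[\y]$, for which $\cT_V=\cT$. So Edo's theorem is the case $p=0$. Its proof in~\cite{E} uses generation theorems of Furter and Bodnarchuk, which are not needed here.

For $p>0$ we find all the obstructions to Edo's conclusion. Set $q_0=4$ if $n=p=2$, and $q_0=p$ otherwise. Let $\cN$ be the group of the $\phi\in\cG$ such that $J\phi$ has entries in $\K[\x^{q_0}]$.

\begin{corollary}[$n\ge2$, $p>0$]\label{cor:tame}
Let $\cH\supset\cA$ be a closed subgroup of $\cG$.\\
a) Either $\cH\subset\cN$, or $\cH$ contains $(x_1+\partial g/\partial x_i,\y)$ for all $g\in\K[\y]$ and $i\ge2$.\\
b) We have $\cT\subset\cH$ if and only if $\cH$ is contained neither in $\cN$ nor in any $\cG_{V_r}$.
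\end{corollary}

One would like the closure of $\cT_V$ to be $\cG_V$, so that the level would be a complete invariant. For $p>0$ this fails in every dimension. In the plane there are even continuous families of subgroups of the same level.

\begin{theorem}[$n\ge2$, $p>0$]\label{thm:same}
a) There is an infinite strictly decreasing sequence of closed subgroups containing $\cA$, all of level $\K[\y^{p^2}]+\sum_{i\ge2}\K x_i$.\\
b) Assume that $n=2$ and that $\K$ is algebraically closed. Then $\cT_V$ is closed for every level $V$. Moreover, for each $m\ge1$ there is a level $V$ such that the ordered set of Zariski closed subsets of $\K^m$ embeds into the ordered set of closed subgroups between $\cT_V$ and $\cG_V$.
\end{theorem}

Some of these objects have appeared before. Edo and Kuroda~\cite{EK} studied the automorphisms which are additive up to a translation, those with constant Jacobian matrix and, for $n=2$, the groups $\cT_V$ for monomial spaces $V$ stable under translations. For $(n,p)\ne(2,2)$, the group $\cN$ is the group ${\rm NG}_n(\K)$ that Kuroda~\cite{Ku} introduced as an obstruction to stable co-tameness. He also constructs subgroups from spaces stable under substitution. For $n=2$, the binomial condition of Lemma~\ref{lem:sub} is of the kind found by Barnea and Klopsch~\cite{BK} for index-subgroups of the Nottingham group. Bara\'nczuk and \'Slusarski~\cite{BS} applied powers of the Cartier operator to the flux $\phi^*\lambda-\lambda$ to prove that tame groups over finite fields are not finitely generated; they point to work of Ma on the same flux. The groups $\cG_{V_r}$ are built on this invariant. The point of Theorem~\ref{thm:main} is that these two constructions account for every closed subgroup containing $\cA$.

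We do not describe all the groups between $\cT_V$ and $\cG_V$. In particular, we prove nothing about the closure of $\cT$ for $n\ge3$.

\section{Closed subgroups}\label{sec:closed}

Since $\K$ is infinite, a vector-valued polynomial in $t$ which takes its values in a subspace for all but finitely many $t\in\K$ has all its coefficients in that subspace. We use this freely. The Hasse derivative $\partial_i^{(k)}f$ is the coefficient of $t^k$ in $f(\ldots,x_i+t,\ldots)$, and $\partial_i=\partial_i^{(1)}$. Binomial coefficients modulo $p$ are computed by Lucas' theorem. We write $\varepsilon_i$ for the standard basis vectors and $\m$ for the maximal ideal of $\K[[\y]]$.

A subspace $V\subset\K[\y]$ is \textit{invariant} if it is stable under the invertible affine substitutions of $\y$. It is then spanned by monomials and stable under the operators $\partial_i^{(k)}$ and $x_j^k\partial_i^{(k)}$ for $i,j\ge2$. We denote by $\widehat V$ its $\m$-adic closure in $\K[[\y]]$.

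Let $V$ be invariant and contain $x_2$. The span $R$ of the $\partial_if$, for $f\in V$ and $i\ge2$, is invariant too. If $R=\K$, we set $q(V)=\infty$ and read $\K[\y^\infty]$, $\K[[\y^\infty]]$ and $\K[\x^\infty]$ as $\K$. Otherwise, we set $q(V)=1$ if $p=0$, and we let $q(V)$ be the largest power $q$ of $p$ with $R\subset\K[\y^q]$ if $p>0$. For $q=q(V)$ we have
\begin{equation}\label{eq:R}
R\subset\K[\y^q],\qquad\mbox{and}\qquad x_2^q,\ldots,x_n^q\in R\ \mbox{ if }q<\infty.
\end{equation}
Indeed, if $q<\infty$, then $R$ contains a monomial $\y^{qa}$ with some $a_i\ne0$ in $\K$, and $a_ix_i^q$ is one of its iterated Hasse derivatives.

\medskip
\textit{In Sections~\ref{sec:closed} to~\ref{sec:largest}, $\cH$ is a closed subgroup of $\cG$ containing $\cA$.} Conjugating $e_f$ by the affine maps $(cx_1,\alpha(\y))$, we see that $L(\cH)$ is an invariant subspace. It contains $1,x_2,\ldots,x_n$. We start from Edo's degeneration (see~\cite[Theorem~2.1]{E}), whose proof we recall.

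\begin{lemma}\label{lem:edo}
Let $\phi=(f_1,\ldots,f_n)\in\cH$ have affine part $\id$. If $f_1(0,\y)\equiv h$ modulo $\m^{d+1}$, with $h$ homogeneous of degree $d\ge2$, then $h\in L(\cH)$.
\end{lemma}

\begin{proof}
Set $\alpha_t=(t^dx_1,t\y)$. The map $\alpha_t^{-1}\phi\alpha_t$ has degree $\deg\phi$ and lies in $\cH$ for $t\in\K^*$. Its coefficients are polynomials in $t$, and its value at $t=0$ is $e_h$.
\end{proof}

The main idea is to let $\cH$ act on formal hypersurfaces. A \textit{germ} is an element $\sigma\in\K[[\y]]^n$ whose linear part has rank $n-1$; its constant term is arbitrary. Let $U$ be the group, under composition, of the $(n-1)$-tuples of elements of $\m$ with invertible linear part. Then $\cG$ acts on germs on the left and $U$ acts on the right. Every germ can be written $\alpha\circ(h,\y)\circ u$, where $u\in U$, $h\in\K[[\y]]$, and $\alpha$ is a permutation of the coordinates followed by a translation. We set
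$$\cS_V=\{\alpha\circ(h,\y)\circ u\,;\,\alpha\in\cA,\ h\in\widehat V,\ u\in U\}.$$

\begin{theorem}\label{thm:germs}
Let $V=L(\cH)$. Then $\cS_V$ is stable under $\cH$, and a germ $(h,\y)$ belongs to $\cS_V$ if and only if $h\in\widehat V$.
\end{theorem}

\begin{proof}
Let ${\cal O}$ be the set of $\m$-adic limits of germs $\phi\circ(0,\y)\circ u$, with $\phi\in\cH$ and $u\in U$. It is stable under $\cH$ and $U$. It suffices to prove that $(h,\y)\in{\cal O}$ if and only if $h\in\widehat V$, since this implies ${\cal O}=\cS_V$.

If $h\in\widehat V$, we use $\phi=e_f$ for the truncations $f$ of $h$. Conversely, suppose that $(h,\y)\in{\cal O}$ and $h\notin\widehat V$. Let $h_d$ be the homogeneous part of $h$ of least degree $d$ which is not in $V$; then $d\ge2$. Applying some $e_f\in\cH$, we may assume $h\equiv h_d$ modulo $\m^{d+1}$. Choose $\phi=(f_1,\ldots,f_n)\in\cH$ and $u\in U$ such that
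$$\phi\circ(0,\y)\circ u\equiv(h_d,\y)\pmod{\m^{d+1}}.$$
Then $\phi(0)=0$, and the linear part $\ell$ of $\phi$ preserves the hyperplane $x_1=0$. Replacing $\phi$ by $\phi\ell^{-1}$ and changing $u$ accordingly, we may assume $\ell=\id$. This forces $u\equiv\y$ modulo $\m^2$, hence $f_1(0,\y)\equiv h_d$ modulo $\m^{d+1}$. Lemma~\ref{lem:edo} gives $h_d\in V$, a contradiction.
\end{proof}

We now recall Lagrange's inversion formula (see~\cite{Ge}). Write $F(z)$ for $F(z,x_3,\ldots,x_n)$. If $F,g\in\K[\y]$, and $z\in\K[\y][[t]]$ is the solution of $z=x_2+tg(z)$, then
\begin{equation}\label{eq:lag}
\frac{F(z)}{1-t(\partial_2g)(z)}=\sum_{k\ge0}t^k\,\partial_2^{(k)}(Fg^k).
\end{equation}
This is an identity over $\mathbb{Z}$ in the coefficients of $F$ and $g$, so it holds in every characteristic.

\begin{corollary}\label{cor:lag}
Let $V=L(\cH)$. For $f\in V$, a monomial $g\in V$, $i\ge2$ and $k\ge0$, we have $\partial_i^{(k)}(fg^k)\in V$.
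\end{corollary}

\begin{proof}
We may assume that $i=2$ and that $f$ is a monomial. If $g=x_2$, the result is a scalar multiple of $f$. If $g=1$, or $g=x_j$ with $j\ge3$, we use the invariance of $V$. So assume $\deg g\ge2$.

First let $\deg f\ge2$. For $s,t\in\K$, set $h=x_2-tg-sf\in V$. The inverse of $(h,x_3,\ldots,x_n)\in U$ is $u=(z,x_3,\ldots,x_n)$, where $z=x_2+tg(z)+sf(z)$. Exchanging the first two components of $(h,\y)\circ u$ gives $(z,\y)$. So $z\in\widehat V$ by Theorem~\ref{thm:germs}. The coefficients of $z$ are polynomials in $s,t$. Hence $z$, viewed as a series in $s,t,\y$, involves only those monomials in $\y$ which belong to $V$. Its derivative in $s$ at $s=0$ is the left side of~(\ref{eq:lag}) for $F=f$, and the claim follows.

Now put $s=0$. For $F=1$, $F=x_j$ with $j\ge3$, and $F=x_2$, the left side of~(\ref{eq:lag}) equals $\partial_2z$, $x_j\partial_2z$ and $x_2\partial_2z+t\,\partial z/\partial t$ respectively. This settles the case $\deg f\le1$.
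\end{proof}

\noindent\textbf{Remark:} The hypothesis $\cA\subset\cH$ holds as soon as the closed subgroup $\cH$ contains $\GL_n(\K)$ and some $\phi$ with $\phi(0)\ne0$. Indeed, $t^{-1}\phi^{-1}\big((1+t)\phi(t\x)\big)$ is polynomial in $t$, and its value at $t=0$ is the translation by $J\phi(0)^{-1}\phi(0)\ne0$.

\section{Characteristic zero}

\begin{theorem}[$p=0$]\label{thm:zero}
The level $V=L(\cH)$ is either the space of polynomials of degree $\le1$ or $\K[\y]$.
\end{theorem}

\begin{proof}
If $V$ contains a monomial of degree $\ge2$, the operators $\partial_i$ and $x_2\partial_i$ show that $x_2^2\in V$. Since $\partial_2(x_2^mx_2^2)=(m+2)x_2^{m+1}$, Corollary~\ref{cor:lag} gives all the powers of $x_2$. The operators $x_j\partial_2$ then give all the monomials.
\end{proof}

\section{Positive characteristic}

We first describe the substitution spaces. They are invariant, hence spanned by monomials. The next lemma holds for all $p\ge0$.

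\begin{lemma}\label{lem:sub}
Let $V$ be spanned by the monomials $\y^a$, $a\in E$, where $E\subset\N^{n-1}$ contains $0,\varepsilon_2,\ldots,\varepsilon_n$. Then $V$ is a substitution space if and only if, for all $i$ and $k$,
$$a,b\in E\ \mbox{ and }\ \binom{a_i}{k}\ne0\mbox{ in }\K\quad\Longrightarrow\quad a+k(b-\varepsilon_i)\in E.$$
In this case $U_V=U\cap\widehat V^{\,n-1}$ is a subgroup of $U$, and $\widehat V\circ u=\widehat V$ for $u\in U_V$.
\end{lemma}

\begin{proof}
The condition says that $V$ is stable under the substitutions $x_i\mapsto x_i+cg$, for $c\in\K$ and monomials $g\in V$. So it is necessary. Assume that it holds. Then $V$ is invariant.

Let $\Gamma=\{u\in U\,;\,\widehat V\circ u=\widehat V\}$. This is an $\m$-adically closed subgroup of $U$ contained in $U_V$. Counting dimensions modulo each $\m^d$ shows that $\widehat V\circ u\subset\widehat V$ already implies $u\in\Gamma$. Let $u\in U_V$ with $u\equiv\y$ modulo $\m^d$, where $d\ge2$. Composing $u$ on the right with finitely many of the above substitutions, with $\deg g=d$, we obtain an element of $U_V$ congruent to $\y$ modulo $\m^{d+1}$. These substitutions lie in $\Gamma$, so in the limit $u^{-1}\in\Gamma$. As $\Gamma$ contains the linear maps, $\Gamma=U_V$.

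It follows that $f\circ g\in V$ whenever $f\in V$ and $g\in V^{n-1}$ has invertible linear part. For an arbitrary $g\in V^{n-1}$, we apply this to $g+t\y$ for almost all $t$, and take the constant term in $t$.
\end{proof}

In the rest of this section $p>0$, $V=L(\cH)$ and $q=q(V)$.

\begin{theorem}[$p>0$]\label{thm:S}
If $q\ge q_0$, then $V$ is a substitution space.
\end{theorem}

\begin{proof}
We first prove that $RV\subset V$. Let $b\in R$ and $f=\y^a\in V$ be monomials. Then $b\in\K[\y^p]$, and $x_ib\in V$ for some $i\ge2$, hence for all $i\ge2$ (apply $x_j\partial_i$). By Corollary~\ref{cor:lag}, $V$ contains $\partial_i(fx_ib)=(a_i+1)fb$. So $fb\in V$ unless all the $a_i$ are $\equiv-1\pmod p$.

In the latter case, $\partial_2f\in\K[\y^p]$ forces $n=p=2$, and $f\in x_2\K[x_2^q]$. If $q=\infty$, then $b=1$. Otherwise $4$ divides $q$, and $x_2^{q+1}\in V$ by~(\ref{eq:R}). For $m\equiv1\pmod q$ we have
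$$\partial_2^{(2)}\big(x_2^m(x_2^{q+1})^2\big)=x_2^{m+2q}.$$
Starting from $m=1$ and $m=q+1$, Corollary~\ref{cor:lag} gives $x_2\K[x_2^q]\subset V$. So $fb\in V$ again.

Now let $g\in V$ be a monomial and let $z$ be as in~(\ref{eq:lag}). The substitution $\Theta:f\mapsto f(z)$ is a $\K[[t]]$-linear automorphism of $\K[\y][[t]]$, equal to the identity modulo $t$. For $f\in V$, the product $f\partial_2g$ is in $V$, and~(\ref{eq:lag}) gives
$$\Theta(f)=\sum_{k\ge0}t^k\partial_2^{(k)}(fg^k)-\sum_{k\ge0}t^{k+1}\partial_2^{(k)}\big((f\partial_2g)g^k\big)\in V[[t]].$$
Hence $\Theta^{-1}=\sum_j(1-\Theta)^j$ preserves $V[[t]]$ too. But $\Theta^{-1}$ is the substitution $x_2\mapsto x_2-tg$. The same holds for the other variables by symmetry, so Lemma~\ref{lem:sub} applies.
\end{proof}

\begin{theorem}[$p>0$]\label{thm:C}
If $q<q_0$, then $V$ is $\K[\y]$ or a Cartier space.
\end{theorem}

\begin{proof}
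By~(\ref{eq:R}), $V$ contains a monomial $x_ix_2^q$ with $\partial_i(x_ix_2^q)\ne0$. If $n\ge3$, this monomial is $x_ix_2$ with $i\ge3$, or $x_2^2$ with $p\ne2$. By invariance, $V$ then contains $x_ix_j$ for all distinct $i,j\ge2$. If $n=2$ and $p\ne2$, then $V$ contains $x_2^2$ and $\partial_2(x_2^2x_2^2)=4x_2^3$. If $n=p=2$, then $q=2$, and $V$ contains $x_2^3$ and its derivative $x_2^2$.

Let $\nu(\y^a)$ be the largest power of $p$ dividing all the $a_i+1$. For a power $Q$ of $p$, set $w_Q=(x_2\cdots x_n)^{Q-1}$. Suppose that $V$ contains a monomial with $\nu\ge Q$. We claim that $V$ contains all the monomials with $\nu=Q$. The theorem follows from this claim.

Taking Hasse derivatives, we get $w_Q\in V$. So the set
$$E=\{b\in\N^{n-1}\,;\,w_Q\,\y^{Qb}\in V\}$$
contains $0$. We must show that it contains every $b$ with some $b_i\not\equiv-1\pmod p$. We have
$$\partial_i^{(Q)}\big(w_Q\,\y^{Qb}\,(\y^c)^Q\big)=(b_i+c_i)\,w_Q\,\y^{Q(b+c-\varepsilon_i)}.$$
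So, by Corollary~\ref{cor:lag}, if $b\in E$, $\y^c\in V$ and $b_i+c_i\not\equiv0\pmod p$, then $b+c-\varepsilon_i\in E$.

Assume $n\ge3$. Taking $\y^c=x_ix_j$, we see that if the $i$-th entry of an element of $E$ is $\not\equiv-1$, we may increase any other entry. Starting from $0$, we obtain all the $b_i\varepsilon_i$. From there we obtain all the $b$ with $b_i\not\equiv-1$.

Assume $n=2$. Taking $c=2$ and $c=3$, we see that $b\in E$ implies $b+1\in E$ if $b+1\not\equiv-1$, and $b+2\in E$ if $b+2\not\equiv-1$. Two consecutive integers are not both $\equiv-1$, so the claim follows by induction.
\end{proof}

\section{The largest subgroup of a given level}\label{sec:largest}

We begin with the substitution spaces, for any $p\ge0$. If $V$ is such a space and $f,g\in V$, then $g\,\partial_if\in V$, since it is the coefficient of $t$ in $f(\ldots,x_i+tg,\ldots)$. By~(\ref{eq:R}), with $q=q(V)$, we therefore have
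\begin{equation}\label{eq:mod}
\partial_i\widehat V\subset\K[[\y^q]]\qquad\mbox{and}\qquad\K[[\y^q]]\,\widehat V\subset\widehat V.
\end{equation}
Note that $\K[[\y^q]]$ is stable under $U$.

\begin{lemma}\label{lem:jac}
Assume that $V=L(\cH)$ is a substitution space, and let $q=q(V)$. For all $\phi\in\cH$, the entries of $J\phi$ are in $\K[\x^q]$.
\end{lemma}

\begin{proof}
We may assume $q>1$. It suffices to treat the polynomial matrix $M=(J\phi)^{-1}$, whose determinant is constant. Let $\mu$ be its first row, let $0<k<q$ and let $j\ge2$.

For $c\in\K$, the germ $\sigma=\phi(c,\y)$ is in $\cS_V$. By Theorem~\ref{thm:germs}, up to a permutation and a translation it equals $(h,\y)\circ u$ with $h\in\widehat V$. Permuting the entries of $(1,-(\partial_2h)\circ u,\ldots,-(\partial_nh)\circ u)$, we get a row $\zeta$ over $\K[[\y^q]]$ which annihilates $\partial_2\sigma,\ldots,\partial_n\sigma$. The row $\mu(c,\y)$ annihilates them too. Hence $\mu(c,\y)=\rho\zeta$, where $\rho\in\K[\y]$ is one of the entries of $\mu(c,\y)$, and
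$$(\partial_j^{(k)}\mu)(c,\y)=(\partial_j^{(k)}\rho)\,\zeta.$$
Multiply this equality by $\rho\,(\partial_1\phi)(c,\y)$. Since $\mu\cdot\partial_1\phi=1$, we find that $\rho$ divides $\partial_j^{(k)}\rho$ in $\K[\y]$. So $\partial_j^{(k)}\rho=0$ for degree reasons. As $c$ is arbitrary, $\partial_j^{(k)}\mu=0$.

For $v\in\K^n$, let $\partial_v^{(k)}M$ be the coefficient of $t^k$ in $M(\x+tv)$. Applying the above to $\phi\ell$ for all $\ell\in\GL_n(\K)$, we get $\xi\,\partial_v^{(k)}M=0$ for each constant row $\xi$ with $\xi v=0$. So, for $v\ne0$, there is a polynomial row $\eta_v$ such that $\partial_v^{(k)}M=v\,\eta_v$.

Suppose that $M$ has entries in $\K[\x^k]$, where $k<q$ is $1$ or a power of $p$. Then $\partial_v^{(k)}M=\sum_iv_i^k\,\partial_i^{(k)}M$. Comparing the $i$-th rows gives $v_i\eta_v=v_i^k\eta_{\varepsilon_i}$. Taking $v=(1,\ldots,1)$, we see that all the $\eta_{\varepsilon_i}$ are equal to one row $\eta$. If $k>1$, taking $v_1=1$ and $v_2^k\ne v_2$ gives $\eta=0$. If $k=1$, then for all $i$ we have
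$$0=\frac{\partial_i\det M}{\det M}={\rm tr}(M^{-1}\varepsilon_i\eta)=\eta M^{-1}\varepsilon_i,$$
so again $\eta=0$. Thus all the $\partial_i^{(k)}M$ vanish. If $p=0$, then $M$ is constant. If $p>0$, then $M$ has entries in $\K[\x^{pk}]$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:S}
Let $V$ be a substitution space. Then $\cG_V$ is a closed subgroup containing $\cA$, of level $V$. If $L(\cH)=V$, then $\cH\subset\cG_V$.
\end{proposition}

\begin{proof}
The condition $\phi(V^n)\subset V^n$ is linear in $\phi$, and inversion is continuous. So the group $\cG_V$ is closed. It contains $\cT_V$, and $e_f(0,\y)=(f,\y)$ shows that its level is $V$.

Assume $L(\cH)=V$ and let $\phi=(f_1,\ldots,f_n)\in\cH$. We first prove that $\phi(0,\y)\in V^n$. We may assume that $\phi$ has affine part $\id$. Fix $j\ge2$ and, for $s\in\K$, write
$$\phi(sx_j,\y)=(h_s,\y)\circ u_s,\qquad u_s\in U.$$
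The linear part of $u_s$ is the identity, so the coefficients of $h_s$ are polynomials in $s$. By Theorem~\ref{thm:germs}, $h_s\in\widehat V$. Hence its derivative $\dot h$ at $s=0$ is in $\widehat V$. Differentiating $h_s\circ u_s=f_1(sx_j,\y)$ at $s=0$ gives $\dot h\circ u_0=x_j\rho$, where
$$\rho=(\partial_1f_1)(0,\y)-\sum_{i\ge2}\big((\partial_ih_0)\circ u_0\big)\,(\partial_1f_i)(0,\y).$$
We have $\rho(0)=1$, so $\rho$ is a unit of $\K[[\y^q]]$ by Lemma~\ref{lem:jac} and~(\ref{eq:mod}). Therefore $x_j\circ u_0^{-1}=\dot h\cdot(\rho^{-1}\circ u_0^{-1})\in\widehat V$. This holds for all $j\ge2$, so $u_0^{-1}\in U_V$. By Lemma~\ref{lem:sub}, $u_0\in U_V$ and $\phi(0,\y)=(h_0\circ u_0,u_0)\in V^n$.

Now let $\sigma\in V^n$ be a germ. By Lemma~\ref{lem:sub}, $\sigma=\alpha\circ(h,\y)\circ u$ with $\alpha\in\cA$, $u\in U_V$ and $h\in\widehat V$. Applying the previous step to $\phi\alpha e_f$, for the truncations $f$ of $h$, we get $\phi\alpha\circ(h,\y)\in\widehat V^n$. Hence $\phi\circ\sigma\in V^n$. For an arbitrary $\sigma\in V^n$, the tuple $\sigma+t(0,\y)$ is a germ for almost all $t$, and we take the constant term in $t$. So $\phi(V^n)\subset V^n$, and the same holds for $\phi^{-1}$.
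\end{proof}

We turn to the Cartier spaces. For $m\in\N^n$ and $\theta\in\K^n$, we set
$$\omega(m,\theta)=\x^m\sum_{i=1}^n(-1)^{i-1}\theta_i\bigwedge_{j\ne i}\frac{dx_j}{x_j}.$$
This form is closed if and only if $m\cdot\theta=0$ in $\K$. Let $j\ge2$, and let $b\in\N^n$ satisfy $b_i\ge1$ for $i\ge2$. Taking $g_i=x_i$ for $i\ne j$, and $g_j=\x^b/\prod_{i\ne1,j}x_i$, we obtain
\begin{equation}\label{eq:gamma}
\gamma_Q(g)=\omega(Qb,\ b_j\varepsilon_1-b_1\varepsilon_j).
\end{equation}

\begin{lemma}\label{lem:cartier}
The space $V_r\,d\y$ is spanned by the $\gamma_Q(g)$ with $g_i\in\K[\y]$ and $Q\in\{1,p,\ldots,p^{r-1}\}$. Moreover, $\widehat V_r\,d\y$ is stable under pullback by $U$, and it contains $\sigma^*B_r$ for every germ $\sigma$.
\end{lemma}

\begin{proof}
If $\y^a\in V_r$, write $(0,a_2+1,\ldots,a_n+1)=Qb$ with $Q<p^r$ and some $b_j\not\equiv0\pmod p$. Then~(\ref{eq:gamma}) equals $b_j\y^ad\y$.

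For the converse we may extend $\K$ to a perfect field. We use the Cartier operator $C$ on closed forms in $\y$ (see~\cite[Theorem~7.2]{Ka}). It is additive and multiplicative, it kills exact forms, and it satisfies $C(g^p)=g$ and $C(g^{p-1}dg)=dg$. Evaluating it on monomials shows that the kernel of $C^r$ on $\K[\y]d\y$ is $V_r\,d\y$. Also $C\gamma_Q(g)=\gamma_{Q/p}(g)$ for $Q>1$, and $C\gamma_1(g)=0$. So $C^r\gamma_Q(g)=0$.

The other assertions follow by truncation, since the pullback of $\gamma_Q(g)$ by $\sigma$ is $\gamma_Q(g\circ\sigma)$.
\end{proof}

\begin{proposition}\label{prop:C}
Let $V=V_r$ be a Cartier space. Then $\cG_V$ is a closed subgroup containing $\cA$, of level $V$. If $L(\cH)=V$, then $\cH\subset\cG_V$.
\end{proposition}

\begin{proof}
The space $B_r$ is stable under $\cG$, so $\cG_V$ is a subgroup. It is defined by polynomial equations. Since $e_f^*\lambda-\lambda=f\,d\y$, Lemma~\ref{lem:cartier} shows that $e_f\in\cG_V$ if and only if $f\in V$. The group $\cG_V$ contains the affine maps $(cx_1,\alpha(\y))$. It contains the transposition $\tau$ of $x_1$ and $x_2$, because $\tau^*\lambda+\lambda=\gamma_1(x_1x_2,x_3,\ldots,x_n)$. These maps and the $e_f$ with $\deg f\le1$ generate $\cA$.

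Assume $L(\cH)=V$. Let $P$ be the space of polynomial $(n-1)$-forms $\omega$ such that $\sigma^*\omega\in\widehat V d\y$ for all $\sigma\in\cS_V$. It is stable under $\cH$ by Theorem~\ref{thm:germs}. It contains $\lambda$ by Lemma~\ref{lem:cartier}, since $\alpha^*\lambda\in\K\lambda+B_r$ for $\alpha\in\cA$ and $(h,\y)^*\lambda=h\,d\y$. So for $\phi\in\cH$, the closed form $\phi^*\lambda-\jac(\phi)\lambda$ is in $P$. It remains to prove that every closed form $\omega\in P$ lies in $B_r$.

Using the diagonal torus, we may assume that $\omega=\omega(m,\theta)$. We may also permute the variables. If some $m_i$ is zero, say $m_1=0$, then $\omega=f(\y)\,d\y$ because $\omega$ is polynomial. The germ $(0,\y)$ gives $f\in V$, and so $\omega\in B_r$.

Assume now that all $m_i\ge1$. Write $m=Qb$, where $Q$ is a power of $p$ and, say, $b_1\not\equiv0\pmod p$. The pullback of $\omega$ by the germ $(\y^a,\y)$ is
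$$\Big(\theta_1-\sum_{i\ge2}a_i\theta_i\Big)\prod_{i\ge2}x_i^{m_i+m_1a_i-1}\,d\y.$$
Therefore
\begin{equation}\label{eq:test}
\y^a\in V\ \mbox{ and }\ p^r\mid m_i+m_1a_i\ \mbox{ for all }i\ge2\quad\Longrightarrow\quad\theta_1=\sum_{i\ge2}a_i\theta_i.
\end{equation}
If $Q\ge p^r$, taking $a=0$ gives $\theta_1=0$. By symmetry $\theta=0$, so $\omega=0$.

If $Q<p^r$, we claim that $b\cdot\theta=0$. For $Q=1$ this holds because $\omega$ is closed. For $Q>1$, choose $0\le a_i<p^r/Q$ with $b_i+b_1a_i\equiv0$ modulo $p^r/Q$. Then $a_i<p^r-1$, so $\y^a\in V$, and~(\ref{eq:test}) gives $b\cdot\theta=b_1(\theta_1-\sum a_i\theta_i)=0$. Thus $\theta$ is a linear combination of the vectors $b_j\varepsilon_1-b_1\varepsilon_j$, and $\omega\in B_r$ by~(\ref{eq:gamma}).
\end{proof}

We can now prove the first two results of the introduction.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}\ }
By Theorems~\ref{thm:zero}, \ref{thm:S} and~\ref{thm:C}, every level is a substitution space or a Cartier space. By Propositions~\ref{prop:S} and~\ref{prop:C}, each such space $V$ is the level of the closed subgroup $\cG_V$, and $L(\cH)=V$ implies $\cT_V\subset\cH\subset\cG_V$. Conversely, these inclusions give $V\subset L(\cH)\subset L(\cG_V)=V$.\hfill$\square$

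\medskip
\noindent{\bf Proof of Corollary~\ref{cor:tame}\ }
Let $V=L(\cH)$. If $q(V)\ge q_0$, then $\cH\subset\cN$ by Theorem~\ref{thm:S} and Lemma~\ref{lem:jac}. Otherwise, by Theorem~\ref{thm:C}, either $V=\K[\y]$ and $\cT\subset\cH$, or $V=V_r$ and $\cH\subset\cG_{V_r}$. In both of these cases $V$ contains all the $\partial_ig$. Finally, $\cT\not\subset\cG_{V_r}$ since $V_r\ne\K[\y]$. Also $\cT\not\subset\cN$, since $e_f\notin\cN$ for $f=x_2x_3$ if $n\ge3$, for $f=x_2^2$ if $p\ne2$, and for $f=x_2^3$ if $n=p=2$.\hfill$\square$

\section{Subgroups of the same level}

In this section $p>0$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:same} a)\ }
Set $Q=p^2$ and $D=(n-1)(Q-1)+(p-1)^2$, and write $|a|=\sum a_i$. For a power $k\ge Q^2$ of $p$, let $W_k\subset\K[\x]$ be the span of $x_1,\ldots,x_n$ and of the monomials
$$\x^{Qa+Q^2b}\ \mbox{ with }|a|<D,\qquad\quad\x^{Qa+kb}\ \mbox{ with }|a|=D\qquad(a,b\in\N^n).$$
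For $g\in W_k$ we have $g^Q\in\sum_i\K x_i^Q+\K[\x^{Q^2}]$, $g^{Q^2}\in\K[\x^{Q^2}]$ and $g^k\in\K[\x^k]$. Hence $f(g_1,\ldots,g_n)\in W_k$ for all $f,g_i\in W_k$, and
$$\cH_k=\{\phi\in\cG\,;\,\phi,\phi^{-1}\in W_k^n\}$$
is a closed subgroup containing $\cA$. Since $D>(n-1)(Q-1)$, its level is $\K[\y^Q]+\sum_{i\ge2}\K x_i$. Clearly $\cH_{pk}\subset\cH_k$.

To see that this inclusion is strict, set $\psi=(x_1,x_2-x_1^p,x_3,\ldots,x_n)$, $h=x_2^k(x_2\cdots x_n)^{Q(Q-1)}$ and $\phi=\psi^{-1}e_h\psi$. Then $\phi^{\pm1}=(x_1\pm w,\,x_2\pm w^p,\,x_3,\ldots,x_n)$, where
$$w=(x_2^k-x_1^{pk})\sum_{i=0}^{Q-1}\Big(x_1^{pi}\,x_2^{Q-1-i}\,(x_3\cdots x_n)^{Q-1}\Big)^Q.$$
Write $i=i_0+pi_1$ with $0\le i_0,i_1<p$. The residues modulo $Q$ of the exponents of the inner monomial add up to
$$(n-1)(Q-1)+(p-1)i_0-pi_1.$$
This is less than $D$ unless $i=p-1$. For $i=p-1$, the inner monomial is $\x^a$ with all $a_j<Q$ and $|a|=D$. So $w\in W_k$, while the term $x_2^k\x^{Qa}$ shows that $w\notin W_{pk}$. In $w^p$, all the exponents of $x_1$ are divisible by $Q^2$, so $w^p\in W_k$. Thus $\phi\in\cH_k\pri\cH_{pk}$.\hfill$\square$

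\medskip
From now on, $n=2$ and $\K$ is algebraically closed. For $\phi=(f_1,f_2)$, set $[\phi]=\K+\K f_1+\K f_2$. We write $\phi\sim\psi$ if $[\phi]\cap[\psi]\ne\K$. This means that $\psi\phi^{-1}\in\cA e_f\cA$ for some $f$. A \textit{path} to $\phi$ is a sequence $\id=\phi_0\sim\phi_1\sim\cdots\sim\phi_l=\phi$. For a set $Z$ with $\cA\subset Z=\cA Z\subset\cG$, let $Z^\circ$ be the set of the ends of the paths contained in $Z$.

By the theorem of Jung and van der Kulk (see~\cite[Chapter~5]{vdE}), $\cG$ is the amalgamated product of $\cA$ and the triangular group $\cB$ over their intersection. Write $\phi=\alpha_l\beta_l\cdots\alpha_1\beta_1\alpha_0$, with $\beta_i\in\cB\pri\cA$, $\alpha_i\in\cA$, and $\alpha_i\notin\cB$ for $0<i<l$. A path to $\phi$ gives a walk from $\cA$ to $\cA\phi$ in the Bass--Serre tree, so it meets each coset $\cA\beta_j\alpha_{j-1}\cdots\beta_1\alpha_0$. The elements of this coset have degree $\deg\beta_1\cdots\deg\beta_j$. Hence each $\phi\in Z^\circ\cap\cG_{\le d}$ is the end of a path of length $d$, with repetitions allowed, contained in $Z\cap\cG_{\le d}$.

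The next lemma is close in spirit to Furter's semicontinuity of the length~\cite{F}, and to the theorem of Furter and Kraft~\cite{FK} that the tame automorphisms of $\mathbb{A}^3$ fixing a variable form a closed subgroup in characteristic zero.

\begin{lemma}\label{lem:path}
If $Z$ is closed, then $Z^\circ$ is closed.
\end{lemma}

\begin{proof}
Let $\psi\in\cG_{\le d}$ be in the closure of $Z^\circ\cap\cG_{\le d}$. The paths of length $d$ in $Z\cap\cG_{\le d}$ form a constructible set. Choosing a suitable curve in this set, we get a path $(\phi_0,\ldots,\phi_d)$ over $\K((t))$ whose terms satisfy the equations of $Z\cap\cG_{\le d}$, and such that $\phi_d$ has coefficients in $O=\K[[t]]$ and reduces to $\psi$ modulo $t$. For $1\le j\le d$, choose $u_j\in[\phi_{j-1}]\cap[\phi_j]$ without constant term, with coefficients in $O$ and with nonzero reduction $\bar u_j$. Then $\bar u_1\in[\id]$. Also $\bar u_d\in[\psi]$, because $1$ and the components of $\psi$ are linearly independent.

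Suppose that $\bar u_j$ and $\bar u_{j+1}$ are algebraically independent. Then $(u_j,u_{j+1})=\alpha\phi_j$ for an affine automorphism $\alpha$ over $\K((t))$. So $x_1$ and $x_2$ are polynomials in $u_j,u_{j+1}$. These polynomials have coefficients in $O$, for otherwise clearing denominators and reducing would give a relation between $\bar u_j$ and $\bar u_{j+1}$. Hence $(\bar u_j,\bar u_{j+1})\in\cG_{\le d}$. This automorphism is in $Z$, because $Z$ is closed and $\cA Z=Z$.

Consider the sequence formed by $\id$, then these independent pairs in order, then $\psi$. If $\chi,\chi'$ are consecutive terms, there are $i\le j$ with $\bar u_i\in[\chi]$ and $\bar u_j\in[\chi']$, such that any two consecutive members of $\bar u_i,\ldots,\bar u_j$ are algebraically dependent. So $\bar u_i$ and $\bar u_j$ are algebraically dependent. Both are coordinates, and a coordinate generates an algebraically closed subalgebra of $\K[\x]$. Hence $\K[\bar u_i]=\K[\bar u_j]$, so $\bar u_j\in\K+\K\bar u_i$ and $\chi\sim\chi'$. Thus $\psi\in Z^\circ$.
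\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:same} b)\ }
If $\cA e_f\cA$ meets $\cG_V$, then $f\in V$. Hence $\cT_V=(\cG_V)^\circ$, and this set is closed by Lemma~\ref{lem:path}.

Let $s=m+3$. Let $\cG'$ be the closed subgroup of the $\phi$ such that $\phi-\phi(0)$ has additive components. Let $\Gamma$ be the group of pairs of additive polynomials with invertible linear part, under composition, modulo terms of degree $\ge p^s$. Truncating $\phi-\phi(0)$ defines a homomorphism $\pi:\cG'\to\Gamma$. The group $\cF=\pi^{-1}(\GL_2(\K))$ is closed. Its level $V$ is spanned by $1$, $x_2$ and the $x_2^{p^j}$ with $j\ge s$.

For $c\in\K^{s-1}$, set $\beta_c=(x_1+\sum_{j=1}^{s-1}c_jx_2^{p^j},\,x_2)$. Conjugation by an upper triangular matrix changes $c$ into $(ab^{p^j}c_j)_j$, for some $a,b\in\K^*$. If $\ell\in\GL_2(\K)$ conjugates $\beta_c\ne\id$ to some $\beta_{c'}$, then $\ell$ preserves the $x_1$-axis, so it is upper triangular. Put $k_j=(p^j-p)/(p^2-p)\in\N$. For a closed subset $X\subset\K^m$, the set
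$$C_X=\{c\,;\,c_1c_2=0\}\cup\big\{c\,;\,c_1c_2\ne0,\ (c_jc_1^{k_j-1}c_2^{-k_j})_{3\le j<s}\in X\big\}$$
is closed and stable under these changes. Since $\GL_2$ modulo its upper triangular subgroup is complete, the $\GL_2$-conjugates of the $\pi(\beta_c)$, $c\in C_X$, form a closed subset $Y^+$ of $\Gamma$. Its elements have linear part $\id$, so $Y=\GL_2(\K)\,Y^+$ is closed too. Moreover, $\pi(\beta_c)\in Y$ if and only if $c\in C_X$.

The set $Z=\pi^{-1}(Y)$ is closed, and $\cF\subset Z=\cF Z\cF$. Set $\cH_X=\cF\cap Z^\circ$. It is closed by Lemma~\ref{lem:path}. It is a subgroup, since right multiplication by an element of $\cF$ preserves both $Z$ and the relation $\sim$. We have $\cT_V\subset\cH_X\subset\cF$, so its level is $V$.

For $z\in\K^m$, set $c=(1,1,z)$, $\delta=(x_1,x_2+x_1^{p^s})$ and $\phi_z=\beta_c^{-1}\delta\beta_c$. As $\pi(\delta)=\id$, we have $\phi_z\in\cF$. If $z\in X$, the path $\id\sim\beta_c\sim\delta\beta_c\sim\phi_z$ lies in $Z$. Conversely, every path to $\phi_z$ meets $\cA\beta_c$. So $\phi_z\in\cH_X$ if and only if $z\in X$. It follows that $\cH_X\subset\cH_{X'}$ if and only if $X\subset X'$.\hfill$\square$

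\end{document}
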